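\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}

\def\dC{{\mathbb C}}
\def\dR{{\mathbb R}}
\def\cC{{\mathcal C}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\one{{\mathbf 1}}
\def\phi{\varphi}
\def\eps{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Weyl asymptotics for the nonreal spectrum]{Weyl asymptotics for the nonreal spectrum of elliptic operators with indefinite weights}
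\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The nonreal eigenvalues of the operators $r^{-1}(A-E)$ are studied, where $A$ is a selfadjoint second order elliptic operator on a bounded or unbounded domain in $\dR^n$ and the weight $r$ changes sign across a smooth compact hypersurface. The nonreal spectrum is finite for every real $E$. It is shown that, on average for $E\to\infty$, the number of nonreal eigenvalues has the exact order $E^{n/2}$, and the sum of their positive imaginary parts is asymptotic to $E^{(n+1)/2}$ times an explicit integral over the hypersurface. For operators on the whole space a Weyl law for the nonreal eigenvalues is proved without averaging.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the nonreal spectrum of the indefinite elliptic operators
\begin{equation}\label{te}
T_E=\frac1r\,(A-E),\qquad Af=-\sum_{j,k=1}^n\frac{\partial}{\partial x_j}a_{jk}\frac{\partial f}{\partial x_k}+af,
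\end{equation}
with Dirichlet boundary conditions on a bounded or unbounded domain $\Omega\subset\dR^n$, $n>1$. Here $E$ is a real parameter. The weight $r$ is positive on a bounded set $\Omega_+$ with smooth boundary $\cC\subset\Omega$ and negative on the remaining part $\Omega_-$ of $\Omega$. For $E<\min\sigma(A)$ the spectrum of $T_E$ is real. For larger $E$ nonreal eigenvalues may appear, and we ask how many there are and how far from the real line they lie.

For the eigenvalues of a selfadjoint elliptic operator the first question is answered by Weyl's law. The general results on the nonreal spectrum of \eqref{te} are, in contrast, upper estimates. On bounded domains it is finite by the theory of operators with finitely many negative squares; see \cite{CL89,L82}. For unbounded domains Behrndt \cite{B13} proved that it is bounded under a regularity condition. For $\Omega=\dR^n$ and weights as above he showed that it consists of normal eigenvalues, and left open the possibility that these accumulate to the essential spectrum. Enclosures and related perturbation results can be found in \cite{BPT13,BPT26}. None of these estimates implies that a nonreal eigenvalue exists. The existence problem goes back to Richardson \cite{R18}, see also \cite{AM89,M86}, and it has been studied mainly for ordinary differential operators with a symmetry or with explicit solutions; cf. \cite{BKT09,LS16,QC14}. To our knowledge, neither a lower bound that grows with $E$ nor an asymptotic formula has been obtained for the nonreal eigenvalues of \eqref{te} with $n>1$.

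Our aim is to prove such results without any assumption of symmetry or on the underlying classical dynamics. Denote by $\lambda_j(E)$ the eigenvalues of $T_E$ in the open upper half-plane $\dC_+$, repeated according to algebraic multiplicity, let $N(E)$ be their number, and put
\[
S(E):=\sum_j\Im\lambda_j(E).
\]
We first observe that $N(E)\le C(1+|E|)^{n/2}$. Thus, for the real coefficients considered here, the accumulation allowed in \cite[Theorem~5.4]{B13} does not occur. There are three main results. The first two hold on every domain, provided that the restrictions $r_\pm$ of $r$ to $\Omega_\pm$ are Lipschitz continuous near $\cC$. They state that the order $E^{n/2}$ is attained on average, and that
\begin{equation}\label{area}
\int_0^L S(E)\,dE\;\sim\;\frac{2c_{n-1}}{(n+1)(n+3)}\,L^{\frac{n+3}{2}}\int_\cC\frac{d\sigma}{\sqrt{|r_+r_-|}},\qquad L\to\infty.
\end{equation}
The third result concerns $\Omega=\dR^n$. If $A=-\Delta$ and $r=-1$ outside a compact set, and $r\le-1$ on $\Omega_-$, then
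\begin{equation}\label{weyl}
N(E)\;\sim\;c_n\,E^{\frac n2}\int_{\Omega_+}(1+r)^{\frac n2}\,dv,\qquad E\to\infty.
\end{equation}
In these formulas $c_k$ is $(2\pi)^{-k}$ times the volume of the unit ball in $\dR^k$, and $dv$ and $d\sigma$ are the volume and surface measures of the Riemannian metric $(a_{jk})^{-1}$.

Section~\ref{s2} contains the assumptions, some semiclassical tools, and the upper bound for $N(E)$. The lower bound is proved in Section~\ref{s3}. It is based on the classical eigencurves, see \cite{BV96,R18}, and on an estimate which shows that many eigenfunctions of a selfadjoint operator have mass on both sides of $\cC$. In Section~\ref{s4} we derive \eqref{area} from Jensen's formula. The idea that averages of $S$ can be computed from traces was suggested by the matrix identities of Stahl \cite{S13} and Hein\"avaara \cite{H25}, which are not used in the proof. Finally, in Section~\ref{s5} we prove \eqref{weyl} and determine the limit distribution of the nonreal eigenvalues.

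\section{Indefinite elliptic operators with a large parameter}\label{s2}

In this section we fix the setting, rewrite the eigenvalue problem in semiclassical form, and collect the estimates used throughout the paper.

\subsection{The operators $T_E$}
Let $\Omega\subset\dR^n$, $n>1$, be a domain. The coefficients $a_{jk}=a_{kj}\in C^\infty(\Omega)$ and $a\in L^\infty(\Omega)$ are real and bounded, and
\[
p(x,\xi):=\sum_{j,k=1}^na_{jk}(x)\xi_j\xi_k\ge c|\xi|^2 .
\]
The operator $A$ in \eqref{te} is the selfadjoint operator in $L^2(\Omega)$ with form domain $H^1_0(\Omega)$. Let $\Omega_+\ne\emptyset$ be a bounded open set with $C^\infty$ boundary $\cC$ and $\overline{\Omega_+}\subset\Omega$, and let $\Omega_-:=\Omega\setminus\overline{\Omega_+}$. We always assume that $r,r^{-1}\in L^\infty(\Omega)$ and $\pm r>0$ on $\Omega_\pm$. In Sections~\ref{s3} and~\ref{s4} we also use the following condition.
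\begin{itemize}
\item[(L)] The restrictions $r_\pm$ of $r$ to $\Omega_\pm$ are Lipschitz continuous near $\cC$.
\end{itemize}
Let $R$ be the operator of multiplication by $r$. The indicator function of a set $F$ is $\one_F$, and $\one_\pm:=\one_{\Omega_\pm}$. The operator $T_E=R^{-1}(A-E)$, $\dom T_E=\dom A$, is selfadjoint with respect to the indefinite inner product $[u,v]:=(Ru,v)$, and its spectrum is symmetric with respect to $\dR$.

For $0<h\le1$, $e\in[-2,2]$ and $\lambda\in\dC$ we put
\[
H_h(\lambda):=h^2A-\lambda R,\qquad T_{h,e}:=h^2T_{e/h^2},
\]
so that $T_{h,e}-\lambda=R^{-1}(H_h(\lambda)-e)$. For real $s$ the operator $H_h(s)$ is selfadjoint. We write $\|u\|_{1,h}^2:=\|u\|^2+h^2\|\nabla u\|^2$, and $\|\cdot\|_{\rm HS}$ is the Hilbert--Schmidt norm. The letters $c,C$ denote positive constants independent of $h$.

\subsection{Resolvent kernels and traces}
From now on $m:=2n$. The first lemma is a version of the estimate of Combes and Thomas \cite{CT73}.

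\begin{lemma}\label{kernel}
Let $V,V'$ belong to a fixed bounded set of complex functions in $L^\infty(\Omega)$, and assume that $G=(h^2A-V)^{-1}$ and $G'=(h^2A-V')^{-1}$ exist and have norm at most $K$, where $K\ge1$.
\begin{itemize}
\item[(i)] $G^n$ maps $L^2$ to $L^\infty$ with norm at most $CK^nh^{-n/2}$. The operator $G^m$ has a continuous kernel. For fixed $K$ and $x_0\in\Omega$ the functions $h^nG^m(x_0+hX,x_0+hY)$ are bounded and equicontinuous on bounded sets of points $(X,Y)$ as $h\to0$.
\item[(ii)] If $V=V'$ outside a closed set $F$, then
\[
|G^m(x,x)-G'^m(x,x)|\le CK^{m+1}h^{-n}\exp\bigl(-c\dist(x,F)/(Kh)\bigr).
\]
\end{itemize}
\end{lemma}

\begin{proof}
A dilation reduces the estimates to $h=1$ and preserves the ellipticity bounds. Write $G^{-1}=B-W$, where $B=A-a+1$ and $W$ is a bounded function. Let $d$ be a bounded real function with Lipschitz constant $1$, and put $G_\eps:=e^{\eps d}Ge^{-\eps d}$ and $B_\eps:=e^{\eps d}Be^{-\eps d}$. We have $B_\eps-B=O(\eps)$ as a map from $H_0^1$ to $H^{-1}$, and $G:H^{-1}\to H^1_0$ has norm at most $CK$. Hence $\|G_\eps\|\le CK$ for $0\le\eps\le c/K$.

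The heat kernel of $B$ is bounded by $Ct^{-n/2}\exp(-t-c|x-y|^2/t)$; see \cite[Corollary~3.2.8]{D89}. By Young's inequality, for small $\eps$ the operator $B_\eps^{-1}$ is therefore bounded from $L^q$ to $L^{q'}$ whenever $0\le1/q-1/q'\le1/m$. Let $1/q_j=1-j/m$ and define the decreasing chain of spaces
\[
X_j:=L^{q_j}+L^2\quad(0\le j\le n),\qquad X_j:=L^{q_j}\cap L^2\quad(n\le j\le m).
\]
Then $B_\eps^{-1}$ maps $X_j$ to $X_{j+1}$. The same holds for $G_\eps$, with norm at most $CK$. For $j<n$ this follows by descending induction from $G_\eps=B_\eps^{-1}+G_\eps WB_\eps^{-1}$, and for $j\ge n$ by ascending induction from $G_\eps=B_\eps^{-1}+B_\eps^{-1}WG_\eps$.

In particular, $G^n$ maps $L^2$ to $L^\infty$ and $BG^n$ maps $L^2$ to $L^{2n}$. By interior elliptic regularity $G^n$ maps $L^2$ boundedly into $C^1_{\rm loc}$, uniformly for the dilated coefficients around $x_0$. The same is true for its adjoint, and (i) follows. For (ii) take $d=\min\{\dist(\cdot,F),k\}$. Then
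\[
e^{\eps d}(G^m-G'^m)=\sum_{j=1}^mG_\eps^j(V-V')G'^{\,m+1-j}
\]
maps $L^1$ to $L^\infty$ with norm at most $CK^{m+1}$. Put $\eps=c/K$ and let $k\to\infty$.
\end{proof}

Let $\Pi_h(s)$ be the spectral projection of $H_h(s)$ for $(-\infty,3]$. If $s$ ranges over a bounded subset of $\dR$, then $H_h(s)$ is uniformly bounded from below, and Lemma~\ref{kernel}~(i), applied at a point below the spectrum, gives
\begin{equation}\label{hs}
\|\one_F\Pi_h(s)\|_{\rm HS}^2\le C|F|\,h^{-n}\qquad\text{for measurable }F\subset\Omega.
\end{equation}

Next we use the method of coherent states; cf. \cite[Chapter~12]{LL01}. Fix a real function $g_0\in C_0^\infty(\dR^n)$ with $\|g_0\|=1$ and let
\[
g(y)=g_{x,\xi}(y):=h^{-n/4}g_0\bigl((y-x)/\sqrt h\bigr)e^{i\xi\cdot y/h},\qquad d\omega:=(2\pi)^{-n}dx\,d\xi .
\]
Functions on $\Omega$ are extended by zero. Plancherel's theorem yields
\begin{equation}\label{cs}
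\int|(u,g)|^2d\omega=h^n\|u\|^2,\qquad\int|\xi|^2|(u,g)|^2d\omega\le Ch^n\|u\|_{1,h}^2
\end{equation}
for $u\in L^2(\Omega)$ and $u\in H^1_0(\Omega)$, respectively. If $x\in\Omega$ is a Lebesgue point of $b\in L^\infty(\Omega)$, then for all $\xi$
\begin{equation}\label{qm}
\|(b-b(x))g\|\to0\quad\text{and}\quad\|(h^2A-p(x,\xi))g\|\to0,\qquad h\to0.
\end{equation}
For $b\ge0$ we abbreviate $\tr(b^{1/2}\phi(H)b^{1/2})$ by $\tr(b\,\phi(H))$.

\begin{lemma}\label{trace}
Let $F\subset\Omega$ be compact.
\begin{itemize}
\item[(i)] Let $Z=Z'Z''$ depend on $h$ and assume that $Z=Z\one_F$, $\|Z\|\le C$, $\ran Z'\subset H^1_0(\Omega)$, and that $Z'$, $h\nabla Z'$, $Z''$ have Hilbert--Schmidt norms $O(h^{-n/2})$. Then
\[
\limsup_{h\to0}\Bigl|h^n\tr Z-\int_{x\in F,\,|\xi|\le k}(Zg,g)\,d\omega\Bigr|\le\frac Ck,\qquad k\ge1.
\]
\item[(ii)] Let $s\in\dR$, let $0\le b\in L^\infty(\Omega)$ vanish outside $F$, and let $\phi\in C(\dR)$ vanish on $[3,\infty)$. Then
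\begin{equation}\label{lw}
\lim_{h\to0}h^n\tr\bigl(b\,\phi(H_h(s))\bigr)=\int b\,\phi(p-sr)\,d\omega .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{cs} we have $h^n\tr Z=\int(Z''g,Z'^*g)\,d\omega$. By the Cauchy--Schwarz inequality and \eqref{cs} the region $|\xi|>k$ contributes at most $C/k$. The integrand is bounded and vanishes for $\dist(x,F)>C\sqrt h$, which gives the claim.

(ii) Choose $\chi\in C_0^\infty(\Omega)$ with $\chi=1$ near $F$, and let $Z'=\chi\Pi_h(s)$ and $Z''=\phi(H_h(s))b$. The hypotheses of (i) follow from \eqref{hs} and Caccioppoli's inequality
\[
\|h\nabla(\chi u)\|\le C\bigl(\|\one_{\supp\chi}u\|+\|\one_{\supp\chi}H_h(s)u\|\bigr).
\]
By \eqref{qm} and the spectral theorem $(Zg,g)\to b\,\phi(p-sr)$ almost everywhere. Now use dominated convergence and let $k\to\infty$.
\end{proof}

\subsection{Finiteness of the nonreal spectrum}
The next theorem rests on the simple fact that the form of $A-E-sR$ has finitely many negative squares when $s$ is large.

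\begin{theorem}\label{finite}
For every $E\in\dR$ the nonreal spectrum of $T_E$ consists of finitely many eigenvalues of finite algebraic multiplicity. Moreover,
\[
N(E)\le C(1+|E|)^{n/2}\quad\text{and}\quad|\lambda_j(E)|\le C(1+|E|)
\]
with $C$ independent of $E$.
\end{theorem}

We prove two more precise lemmas. The first one is a scaled form of the bounds in \cite{B13,BPT13}, for which there is a direct proof in our setting.

\begin{lemma}\label{apriori}
{\rm (i)} For every $K$ there is $C$ such that
\[
\|w\|\le C\bigl(\|u\|_{1,h}+\|Rw-(h^2A-e)u\|\bigr)
\]
for all $|e|\le2$, $u\in\dom A$, and $w\in H_0^1(\Omega)$ with $\|w\|_{1,h}\le K\|w\|$.

{\rm (ii)} There is $\mu>0$ such that the following holds for $h\le1$ and $|e|\le2$. If $T_{h,e}u=\lambda u$, $u\ne0$ and $(\Re\lambda)[u,u]\le0$, then $|\lambda|<\mu$. If $\lambda\notin\dR$ and $|\lambda|\ge\mu$, then $H_h(\lambda)-e$ is invertible and
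\begin{equation}\label{res}
\|(H_h(\lambda)-e)^{-1}\|\le|\lambda|/|\Im\lambda|.
\end{equation}
\end{lemma}

\begin{proof}
(i) Let $\theta:=(\sgn r)\min\{1,\dist(\cdot,\cC)/(\delta h)\}$ with small $\delta>0$. The trace inequality on the hypersurfaces parallel to $\cC$ gives
\[
\int_{\dist(x,\cC)<\delta h}|w|^2dx\le C\delta h\,\|w\|\,\|w\|_{H^1}\le C\delta K\|w\|^2 .
\]
Hence, for a suitable $\delta=\delta(K)$, we have $(Rw,\theta w)\ge c\|w\|^2$ and $\|\theta w\|_{1,h}\le C\|w\|$. Since $|((h^2A-e)u,\theta w)|\le C\|u\|_{1,h}\|\theta w\|_{1,h}$, the assertion follows.

(ii) Let $u\ne0$ and $f=(H_h(\lambda)-e)u$. Suppose that $\|f\|\le\|u\|$ and $(\Re\lambda)[u,u]\le\|u\|^2$. Then $h^2(Au,u)\le4\|u\|^2$, so $\|u\|_{1,h}\le K\|u\|$ with a fixed $K$. Part (i) with $w=\lambda u$ shows that $|\lambda|<\mu$ for a constant $\mu$. This proves the first claim. As $|\Im\lambda|\,|[u,u]|\le\|f\|\|u\|$, the supposition also holds if $\lambda\notin\dR$ and $\|f\|\le|\Im\lambda|\,\|u\|/|\lambda|$. This is therefore impossible for $|\lambda|\ge\mu$. The same applies to the adjoint $H_h(\bar\lambda)-e$, and \eqref{res} follows.
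\end{proof}

We fix $\mu$ as in Lemma~\ref{apriori} and so large that $\mu|r|\ge4+\|a\|_\infty$ on $\Omega$.

\begin{lemma}\label{pont}
Let $h\le1$ and $|e|\le2$. The nonreal spectrum of $T_{h,e}$ consists of isolated eigenvalues of finite algebraic multiplicity, and $e\in\rho(H_h(s))$ for all but finitely many $s\in[\mu,2\mu]$. For each $s\in[\mu,2\mu]$ with $e\in\rho(H_h(s))$ there is a $T_{h,e}$-invariant subspace $\cM\subset\dom A$ such that
\begin{itemize}
\item[(a)] $\dim\cM=\rank\one_{(-\infty,e)}(H_h(s))\le Ch^{-n}$;
\item[(b)] $((H_h(s)-e)u,u)\le0$ and $[u,u]\ge0$ for $u\in\cM$;
\item[(c)] the eigenvalues of $X:=T_{h,e}|_\cM$ satisfy $|\lambda|<s$ and $\Im\lambda\ge0$;
\item[(d)] $\cM$ contains all root vectors of $T_{h,e}$ for eigenvalues in $\dC_+$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\lambda\notin\dR$ the form of $h^2A-e+\lambda|R|$ is coercive on $H^1_0(\Omega)$, that is, its modulus dominates a multiple of $\|\cdot\|_{1,h}^2$. Let $G_0(\lambda)$ be the inverse of this operator and let $\varrho:=\one_+|r|^{1/2}$. Multiplication by $\varrho$ is compact from $L^2$ to $H^{-1}$, and
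\begin{equation}\label{bs}
(T_{h,e}-\lambda)^{-1}=G_0R+2\lambda G_0\varrho\,(I-2\lambda\varrho G_0\varrho)^{-1}\varrho G_0R,
\end{equation}
where the two inverses exist simultaneously. The first assertion follows from \eqref{res} and the analytic Fredholm theorem.

For $s\in[\mu,2\mu]$ and $u\in\ran\Pi_h(s)$ the choice of $\mu$ gives
\[
3\|u\|^2\ge(H_h(s)u,u)\ge4\|u\|^2-C\|\one_+u\|^2 .
\]
Hence $\rank\Pi_h(s)\le C\|\one_+\Pi_h(s)\|^2_{\rm HS}\le Ch^{-n}$ by \eqref{hs}. In particular, $H_h(s)-e$ is a Fredholm operator. By \eqref{res} and the analytic Fredholm theorem it is invertible for all but finitely many $s\in[\mu,2\mu]$.

If it is invertible, then its form $\mathfrak b$ turns $H_0^1(\Omega)$ into a Pontryagin space whose negative index $\kappa$ is the rank in (a). The operator $(T_{h,e}-s)^{-1}$ is bounded, injective and selfadjoint in this space, since $\mathfrak b((T_{h,e}-s)^{-1}u,v)=[u,v]$. By Pontryagin's theorem \cite{P44}, see also \cite{AI89}, such an operator has a nonpositive invariant subspace $\cM$ of dimension $\kappa$ on which its spectrum lies in the closed lower half-plane. Then $\cM\subset\dom A$ is $T_{h,e}$-invariant, and the eigenvalues of $X$ satisfy $\Im\lambda\ge0$ and $\lambda\ne s$.

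Root vectors for eigenvalues $\lambda,\lambda'$ are $\mathfrak b$-orthogonal unless $\lambda'=\bar\lambda$. So if $\cL$ is a root subspace for an eigenvalue in $\dC_+$, then $\cL+\cM$ is $\mathfrak b$-nonpositive and has dimension at most $\kappa$. This proves (d).

Let $Xu=\lambda u$, $u\neq0$. If $\lambda\notin\dR$, then $[u,u]=0$. If $\lambda<0$ or $\lambda>s$, then $(\lambda-s)[u,u]=\mathfrak b(u,u)\le0$ implies $\lambda[u,u]\le0$. In these cases $|\lambda|<\mu\le s$ by Lemma~\ref{apriori}, and (c) follows. By (c) the operator $(s-X)^{-1/2}$ is a convergent power series in $X$ with real coefficients, so it is symmetric for $[\cdot,\cdot]$. For $u\in\cM$ and $v=(s-X)^{-1/2}u$ we obtain $[u,u]=[(s-X)v,v]=-\mathfrak b(v,v)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
Apply Lemma~\ref{pont} with $h^{-2}=1+|E|$ and $e=h^2E$.
\end{proof}

Since isolated eigenvalues are stable under perturbations, $N$ and $S$ are lower semicontinuous and hence measurable. We also note that the constants in Lemmas~\ref{kernel}, \ref{apriori} and~\ref{pont} can be kept if $\Omega$ is replaced by any open subset which contains a fixed neighbourhood of $\overline{\Omega_+}$.

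\section{The number of nonreal eigenvalues on arbitrary domains}\label{s3}

In this section we show that the order of the bound for $N(E)$ in Theorem~\ref{finite} is attained, whatever the domain and the coefficients are.

\begin{theorem}\label{mean}
Assume that {\rm (L)} holds. Then there is $c>0$ such that
\[
\liminf_{L\to\infty}\;L^{-n/2}\,\frac1{\eps L}\int_L^{(1+\eps)L}N(E)\,dE\ge c\qquad\text{for all }\eps\in(0,1].
\]
In particular, for some $c'>0$ the set $\{E>0:N(E)\ge c'E^{n/2}\}$ has positive lower density.
\end{theorem}

The proof shows that there are too few real eigenvalues to fill the subspace $\cM$. It needs two lemmas. The first one provides eigencurves for $H_h(s)$. Analytic perturbation theory does not apply here, because the eigenvalues may be embedded in the essential spectrum.

\begin{lemma}\label{curves}
Fix $h$ and let $\Sigma:=\{(s,e)\in\dR^2:\ker(H_h(s)-e)\ne\{0\}\}$. There are countably many Borel sets $I_k\subset\dR$ and Lipschitz functions $\gamma_k:\dR\to\dR$ with the following properties. The graphs of $\gamma_k|_{I_k}$ are disjoint subsets of $\Sigma$, and the rest of $\Sigma$ projects onto null sets on both axes. For $s\in I_k$ the derivative $\gamma_k'(s)$ exists and
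\begin{equation}\label{fh}
[u,v]=-\gamma_k'(s)\,(u,v),\qquad u,v\in\ker(H_h(s)-\gamma_k(s)).
\end{equation}
The dimension $d_k(s)$ of this kernel is a Borel function of $s$.
\end{lemma}

\begin{proof}
The orthogonal projection $P(s,e)$ onto $\ker(H_h(s)-e)$ is the strong limit of $-i\delta(H_h(s)-e-i\delta)^{-1}$ as $\delta\to0$. So it is strongly Borel measurable, and its trace is a Borel function. For $u\in\ran P(s,e)$ and $u'\in\ran P(s',e')$ we have
\begin{equation}\label{two}
(e-e')(u,u')=-(s-s')[u,u'].
\end{equation}
Let $(f_k)$ be dense in the unit sphere. The Borel sets $\Sigma_k:=\{\|Pf_k-f_k\|<1/4\}$ have union $\Sigma$. For two points of $\Sigma_k$ take $u=P(s,e)f_k$ and $u'=P(s',e')f_k$. Then $|(u,u')|\ge1/2$, and \eqref{two} gives $|e-e'|\le2\|R\|\,|s-s'|$. Hence $\Sigma_k\setminus\bigcup_{j<k}\Sigma_j$ is the graph of a Lipschitz function $\gamma_k$ over a Borel set $I_k'$, and $\gamma_k$ extends to $\dR$.

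By Lusin's theorem $I_k'$ is, up to a null set, a countable union of compact sets on which $P(s,\gamma_k(s))$ is strongly continuous. Let $I_k$ consist of the nonisolated points of these compact sets at which $\gamma_k$ is differentiable. Dividing \eqref{two} by $s-s'$ and letting $s'\to s$ we obtain \eqref{fh}. The set $I_k'\setminus I_k$ is a null set, and so is its image under $\gamma_k$.
\end{proof}

For given $h$ and $s\in\dR$ let $(u_j)$ be any maximal orthonormal system of eigenfunctions of $H_h(s)$, possibly empty, with eigenvalues $e_j$. Let $P_{\rm c}$ be the projection onto its orthogonal complement. For a continuous function $\phi\ge0$ supported in $[1,2]$ we put
\[
\Delta_h(s):=\tr\bigl(\one_+r\,\phi(H_h(s))\bigr)-\sum_j\phi(e_j)\max\{[u_j,u_j],0\}.
\]
With $\|u\|_\pm^2:=\int_{\Omega_\pm}|r||u|^2dx$ we have $[u,u]=\|u\|_+^2-\|u\|_-^2$, and therefore
\begin{equation}\label{delta}
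\Delta_h(s)=\sum_j\phi(e_j)\min\bigl\{\|u_j\|_+^2,\|u_j\|_-^2\bigr\}+\bigl\|\one_+|r|^{1/2}\phi(H_h(s))^{1/2}P_{\rm c}\bigr\|^2_{\rm HS}\ge0 .
\end{equation}

\begin{lemma}\label{cross}
Assume that {\rm (L)} holds. There are $s_0\in(0,\mu)$ and $c>0$, independent of $\phi$, such that $\liminf_{h\to0}h^n\Delta_h(s)\ge c\int\phi$ for $|s|\le s_0$.
\end{lemma}

\begin{proof}
{\bf 1.} Choose $s_0$ with $s_0\|r\|_\infty\le1/2$. Near a point of $\cC$ we use normal coordinates $(t,y)\in(-t_0,t_0)\times Y$, $Y\subset\dR^{n-1}$, for the metric $(a_{jk})^{-1}$, with $t>0$ in $\Omega_+$. We multiply functions by the square root of the Jacobian, so that the change of variables is unitary. The differential expression of $A$ becomes
\[
-\partial_t^2-\sum\partial_\alpha b_{\alpha\beta}(t,y)\partial_\beta+\tilde a,
\]
where the derivatives in the sum refer to $y$, the matrix $(b_{\alpha\beta})$ is smooth and positive definite, and $\tilde a$ is bounded. An eigenfunction $u$ of $H_h(s)$ with eigenvalue $e\in[1,2]$ thus satisfies
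\[
h^2\partial_t^2u+\cK(t)u=h^2\tilde au,\qquad\cK(t):=q+h^2\sum\partial_\alpha b_{\alpha\beta}\partial_\beta .
\]
Here $q=e+sr\ge1/2$ is Lipschitz continuous for $t>0$ and for $t<0$. After shrinking $Y$ we extend $q$ and $b_{\alpha\beta}$ to all $y\in\dR^{n-1}$, with uniform bounds of the same type.

Let $Q:=\psi(-ih\nabla_y)\chi(y)$ with nonzero real functions $\chi\in C_0^\infty(Y)$ and $\psi\in C_0^\infty(\dR^{n-1})$, where $|\eta|^2\sup\|(b_{\alpha\beta})\|\le1/4$ for $\eta\in\supp\psi$. The operators $(h\nabla_y)^\alpha\psi(-ih\nabla_y)$ are convolutions with Schwartz kernels at scale $h$. So they are uniformly bounded, and their commutators with Lipschitz functions are $O(h)$. It follows that $\cK(t)Q-Q\cK(t)=O(h)$ from $L^2(Y)$ to $L^2(\dR^{n-1})$. Hence $z(t):=Qu(t,\cdot)$ solves
\begin{equation}\label{ode}
h^2z''+\cK(t)z=hf,\qquad\|f(t)\|\le C\|u(t,\cdot)\|_{L^2(Y)} .
\end{equation}
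The restriction on the Fourier support of $z$ gives, for almost all $t$,
\[
(\cK(t)z,z)\ge\tfrac14\|z\|^2,\qquad\|\cK(t)z\|+\|\cK'(t)z\|\le C\|z\| .
\]
In particular, $z\in H^2((-t_0,t_0);L^2)$, so $z$ and $z'$ are continuous at $t=0$.

\medskip\noindent
{\bf 2.} The energy $\mathcal E(t):=\|hz'\|^2+(\cK(t)z,z)$ is comparable to $\|hz'\|^2+\|z\|^2$. Hence its two limits at $t=0$ are comparable. On each side of $0$ we have $\mathcal E'=2\Re(f,hz')+(\cK'z,z)$. Gronwall's inequality yields
\begin{equation}\label{gron}
\mathcal E(t)\le C\mathcal E(t')+C\Bigl(\int_{t'}^t\|u(\tau,\cdot)\|_{L^2(Y)}\,d\tau\Bigr)^2,\qquad |t|,|t'|<t_0,
\end{equation}
where $\mathcal E(0)$ may stand for either limit. In $L^2((0,t_0);L^2)$ we have the interpolation inequality $\|hz'\|\le C(\|h^2z''\|+\|z\|)$. Together with \eqref{ode} it gives $\int_0^{t_0}\mathcal E\,dt\le C\|u\|_+^2$, and in the same way $\int_{-t_0}^0\mathcal E\,dt\le C\|u\|_-^2$. Take $t=0$ in \eqref{gron} and average over $t'>0$ or over $t'<0$. This shows that $\mathcal E(0)\le C\min\{\|u\|_+^2,\|u\|_-^2\}$.

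Now take $t'=0$ in \eqref{gron} and integrate over $0<t<\delta$, where $\delta<t_0$. For the operator $B:=\one_{(0,\delta)}(t)Q$ we obtain
\[
\|Bu\|^2\le C\delta\min\{\|u\|_+^2,\|u\|_-^2\}+C\delta^2\|\one_+u\|^2 .
\]
We use this for the eigenfunctions $u_j$. On $\ran P_{\rm c}$ we use the trivial bound $\|Bv\|\le C\|v\|_+$. By \eqref{delta},
\begin{equation}\label{up}
\tr\bigl(B\phi(H_h(s))B^*\bigr)\le C\Delta_h(s)+C\delta^2\tr\bigl(\one_+\phi(H_h(s))\bigr)
\end{equation}
with $C$ independent of $\delta$, $\phi$ and $s$.

\medskip\noindent
{\bf 3.} We estimate the left side of \eqref{up} from below by coherent states $g$ in the coordinates $(t,y)$, with dual variables $(\tau,\eta)$. For $0<t<\delta$ we have $B^*g=\chi(y)\psi(\eta)g+o(1)$. The analogues of \eqref{cs}, \eqref{qm} and Fatou's lemma give
\[
\liminf_{h\to0}h^n\tr\bigl(B\phi(H_h(s))B^*\bigr)\ge\int_{0<t<\delta}\chi^2\psi^2\,\phi\Bigl(\tau^2+\sum b_{\alpha\beta}\eta_\alpha\eta_\beta-sr\Bigr)d\omega .
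\]
For $\eta\in\supp\psi$ the argument of $\phi$ takes each value in $[1,2]$ at some $\tau\in[1/2,2]$. So the right side is at least $c_1\delta\int\phi$ with $c_1>0$. By \eqref{lw}, the limit of $h^n$ times the last term in \eqref{up} is at most $C_1\delta^2\int\phi$. The lemma follows if we fix $\delta<c_1/C_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mean}]
Fix $h$. In the notation of Lemma~\ref{curves} let
\[
I_k^+:=\{s\in I_k:|s|<\mu,\ \gamma_k'(s)<0\},\qquad Z_h(e):=\sum_k\ \sum_{s\in I_k^+,\,\gamma_k(s)=e}d_k(s).
\]
The critical values of a Lipschitz function form a null set. Hence, by \eqref{fh}, for almost all $e$ the form $[\cdot,\cdot]$ is definite on every eigenspace of $T_{h,e}$ which belongs to a real eigenvalue. These eigenvalues are then semisimple, because the eigenvector in a nontrivial Jordan chain is neutral.

For all but finitely many $e\in[1,2]$ Lemma~\ref{pont} applies with $s=\mu$. By (b) and (c), for almost all $e$ the real eigenvalues of $X$ have total multiplicity at most $Z_h(e)$. Therefore
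\begin{equation}\label{count}
N(e/h^2)\ge\rank\one_{(-\infty,e)}(H_h(\mu))-Z_h(e).
\end{equation}
The change of variables formula for Lipschitz functions \cite[Section~3.3]{EG92} and \eqref{fh} give
\[
\int\phi\,Z_h\,de=\sum_k\int_{I_k^+}\phi(\gamma_k)|\gamma_k'|\,d_k\,ds=\int_{-\mu}^\mu\Bigl(\tr\bigl(\one_+r\,\phi(H_h(s))\bigr)-\Delta_h(s)\Bigr)ds .
\]
Let $\Phi(t):=\int_t^\infty\phi$. The integral of the rank in \eqref{count} against $\phi$ equals $\tr\Phi(H_h(\mu))$, which is at least $\tr(\one_+\Phi(H_h(\mu)))$. Thus
\[
\int\phi(e)N(e/h^2)\,de\ge\int_{-\mu}^\mu\Delta_h\,ds+\tr\bigl(\one_+\Phi(H_h(\mu))\bigr)-\int_{-\mu}^\mu\tr\bigl(\one_+r\,\phi(H_h(s))\bigr)ds .
\]
On $\Omega_+$ we have $\int_{-\mu}^\mu r\phi(p-sr)\,ds=\Phi(p-\mu r)$. By \eqref{lw}, \eqref{hs} and dominated convergence the last two terms therefore cancel up to $o(h^{-n})$. Since $\Delta_h\ge0$, Fatou's lemma and Lemma~\ref{cross} yield
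\[
\liminf_{h\to0}h^n\int\phi(e)N(e/h^2)\,de\ge2s_0c\int\phi .
\]
Put $L=h^{-2}$ and let $\phi$ increase to the indicator function of $(1,1+\eps)$. This proves the first assertion. The second follows from the first and Theorem~\ref{finite}.
\end{proof}

\section{Imaginary parts of the nonreal eigenvalues on arbitrary domains}\label{s4}

In this section we determine the asymptotic behaviour of the averages of $S$. The leading term depends only on the coefficients at $\cC$, and not on $\Omega$.

\begin{theorem}\label{areathm}
Assume that {\rm (L)} holds. Then for all $\phi\in C_0^\infty(-1,2)$
\begin{equation}\label{weak}
\lim_{L\to\infty}L^{-\frac{n+1}2}\int\phi(e)S(Le)\,de=\frac{c_{n-1}}{n+1}\int_\cC\frac{d\sigma}{\sqrt{|r_+r_-|}}\;\int_0^\infty\phi(e)\,e^{\frac{n+1}2}\,de .
\end{equation}
In particular, \eqref{area} holds.
\end{theorem}

We first compute the contribution of $\cC$ to a resolvent trace. For the moment $\Omega$ is replaced by a bounded open subset, which may depend on $h$ and contains a fixed neighbourhood of $\overline{\Omega_+}$. Choose bounded real functions $r^\pm$ which are continuous near $\cC$, satisfy $\pm r^\pm\ge c>0$ everywhere, and coincide with $r$ on $\Omega_\pm$. Let
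\[
G:=(H_h(\lambda)-z)^{-1},\qquad G_\pm:=(h^2A-\lambda r^\pm-z)^{-1},
\]
\[
\Theta_h(\lambda,z):=-(m-1)!\,\tr\bigl(G^m-\one_+G_+^m-\one_-G_-^m\bigr).
\]
The $n$-th powers of these resolvents are Hilbert--Schmidt operators by Lemma~\ref{kernel}. So the traces exist and are the integrals of the kernels over the diagonal. For $x_0\in\cC$ and $\eta\in\dR^{n-1}$ put
\[
\kappa_\pm:=\sqrt{|\eta|^2-z-\lambda r_\pm(x_0)},\quad\Re\kappa_\pm>0,\qquad\mathfrak d(\lambda,z):=\frac{\kappa_++\kappa_-}{2\sqrt{\kappa_+}\sqrt{\kappa_-}},
\]
and let $d\omega':=(2\pi)^{1-n}d\sigma(x_0)\,d\eta$.

\begin{lemma}\label{surf}
Let $(\lambda,z)$ range over a bounded set, and suppose that either $\lambda\in\dR$ and $z\in\dC_+$, or $\lambda\in\dC_+$, $|\lambda|\ge\mu$ and $z\in[-2,2]$. Then, with $M=3n+1$,
\[
h^{n-1}|\Theta_h(\lambda,z)|\le C(\Im\lambda+\Im z)^{-M},\qquad\lim_{h\to0}h^{n-1}\Theta_h(\lambda,z)=\int\partial_z^m\log\mathfrak d\;d\omega' .
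\]
\end{lemma}

\begin{proof}
The three resolvents have norm at most $K=C/(\Im\lambda+\Im z)$. For $G$ with nonreal $\lambda$ this is \eqref{res}, and in all other cases it follows from the imaginary part of the quadratic form. By Lemma~\ref{kernel}~(ii),
\begin{equation}\label{decay}
|G^m(x,x)-G_\pm^m(x,x)|\le CK^{m+1}h^{-n}\exp\bigl(-c\dist(x,\cC)/(Kh)\bigr),\qquad x\in\Omega_\pm .
\end{equation}
The integral of the exponential over $\dR^n$ is at most $CK^nh$. This proves the bound.

Fix $x_0\in\cC$ and choose linear coordinates in which $a_{jk}(x_0)=\delta_{jk}$ and the inner normal of $\Omega_+$ at $x_0$ is the $n$-th unit vector. After the substitution $x=x_0+hX$ the operators $H_h(\lambda)$ converge strongly on $C_0^\infty(\dR^n)$ to
\[
H_\infty:=-\Delta-\lambda r_\infty,\qquad r_\infty:=r_\pm(x_0)\ \text{ for }\pm X_n>0 .
\]
A Fourier transformation in $X_1,\dots,X_{n-1}$ turns $H_\infty-z$ into the operators $-d^2/dt^2+\kappa_\pm^2$, $\pm t>0$, on the line. Since $\Re\kappa_\pm\ge c(1+|\eta|)$ for fixed $(\lambda,z)$, their Green's functions show that $z\in\rho(H_\infty)$. On the diagonal these Green's functions are
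\[
\frac1{2\kappa_\pm}\pm\frac{\kappa_+-\kappa_-}{\kappa_++\kappa_-}\,\frac{\exp(-2\kappa_\pm|t|)}{2\kappa_\pm},\qquad\pm t>0 .
\]
The first term corresponds to $-\Delta-\lambda r_\pm(x_0)$, which is the limit of the rescaled operators $h^2A-\lambda r^\pm$. The integral of the second term over $t\in\dR$ equals
\begin{equation}\label{oned}
-\frac{(\kappa_+-\kappa_-)^2}{4\kappa_+^2\kappa_-^2}=-\partial_z\log\mathfrak d .
\end{equation}

The rescaled resolvents are uniformly bounded, and $C_0^\infty(\dR^n)$ is a core for the limit operators. So the resolvents and their powers converge strongly. By Lemma~\ref{kernel}~(i) the kernels of the $m$-th powers converge locally uniformly. Now write the trace as an integral in normal coordinates around $\cC$, with normal variable $ht$. If kernels are taken with respect to $dv$, the volume element is $h(1+O(h|t|))\,dt\,d\sigma$. By \eqref{decay} dominated convergence applies, and the complement of a neighbourhood of $\cC$ is negligible. The claim follows from \eqref{oned} and $(m-1)!\,(H_\infty-z)^{-m}=\partial_z^{m-1}(H_\infty-z)^{-1}$.
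\end{proof}

\begin{proof}[Proof of Theorem~\ref{areathm}]
Let $L=h^{-2}$. Then $S_h(e):=h^2S(e/h^2)$ is the sum of the imaginary parts of the eigenvalues of $T_{h,e}$ in $\dC_+$, and we have to find the limit of $h^{n-1}\int\phi S_h\,de$. We may assume that $\phi$ is real. If $e\le-1$ and $h$ is small, then $h^2A-e>0$ and hence $S_h(e)=0$. So we may add a function from $C_0^\infty(-2,-1)$ to $\phi$ such that the moments of order less than $m$ vanish. Then
\[
\phi=\Phi^{(m)}\quad\text{with a real function}\quad\Phi\in C_0^\infty(-2,2).
\]

\medskip\noindent
{\bf 1.} In this step we pass to bounded sets. Fix $h$ and $e$, and mark the objects which belong to $\Omega\cap\{|x|<k\}$ by a superscript $k$. The corresponding spaces $H^1_0$ increase and have dense union in $H_0^1(\Omega)$. By coercivity and C\'ea's lemma, $G_0^k(\lambda)\to G_0(\lambda)$ strongly as maps from $H^{-1}(\Omega)$ to $H^1_0(\Omega)$ for $\lambda\notin\dR$. Since $\varrho:L^2\to H^{-1}$ is compact, $G_0^k\varrho\to G_0\varrho$ in norm, and taking adjoints also $\varrho G_0^k\to\varrho G_0$ in norm. By Vitali's theorem the convergence is locally uniform in $\lambda$.

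The first term on the right of \eqref{bs} is holomorphic in $\dC_+$. Hence the Riesz projections for contours in $\dC_+\cap\rho(T_{h,e})$ converge in norm, and the eigenvalues converge, with multiplicities, locally in $\dC_+$. Their number and their moduli are bounded uniformly in $k$ and $e$. So $S_h^k(e)\to S_h(e)$ boundedly, and we can choose $k=k(h)$ with $|\int\phi\,(S_h^k-S_h)\,de|\le1$. It therefore suffices to work in the setting of Lemma~\ref{surf}.

\medskip\noindent
{\bf 2.} Next we express $\int\phi S_h\,de$ by $\Theta_h$. Choose $\gamma$ with $B:=h^2A+\gamma\ge1$. Then $B^{-1}$ is in the Schatten class of order $m$, and the regularized determinant
\[
D(\lambda,z):={\det}_m\bigl(I-(\lambda R+z+\gamma)B^{-1}\bigr)
\]
is entire; cf. \cite[Chapter~IV]{GK69}. The zeros of $D(\cdot,e)$ are the eigenvalues of $T_{h,e}$ with their algebraic multiplicities, and
\begin{equation}\label{dz}
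\partial_z^m\log D=-(m-1)!\,\tr G^m .
\end{equation}
To see \eqref{dz}, approximate $B^{-1}$ in the Schatten norm by operators of finite rank. For these the regularization changes $\log\det$ by a polynomial in $z$ of degree less than $m$.

Let $\zeta\in C_0^\infty(\dR)$ be real with $\zeta=1$ on $[-\mu,\mu]$, and put
\[
\chi(s+iy):=\zeta(y)\sum_{j=0}^M\frac{(-1)^j}{(2j+1)!}\,\zeta^{(2j)}(s)\,y^{2j+1}.
\]
Then $\chi=0$ and $\partial_y\chi=\zeta$ on $\dR$, and $\Delta\chi=O(|y|^{M})$. For $|\lambda|\le\mu$ we have $\chi(\lambda)=\Im\lambda$ and $\Delta\chi(\lambda)=0$. Define
\[
\mathcal J(U):=\int_\dR U(s)\zeta(s)\,ds+\int_{\dC_+}U(s+iy)\,\Delta\chi(s+iy)\,ds\,dy .
\]
By Green's formula $\mathcal J(U)=0$ if $U$ is harmonic in $\dC_+$ and attains its values on $\dR$ as limits in $L^1_{\rm loc}$. All nonreal eigenvalues lie in $|\lambda|<\mu$, so Green's formula also gives the Jensen type identity
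\begin{equation}\label{jensen}
2\pi S_h(e)=\mathcal J\bigl(\log|D(\cdot,e)|\bigr).
\end{equation}

We shall use the following standard fact; cf. \cite[Theorem~3.1.11]{H90} and its proof. If $f$ is holomorphic and $|f(z)|\le C_0(\Im z)^{-M}$ for $|\Re z|<3$, $0<\Im z<1$, then the limit $\int\Phi(e)f(e+i0)\,de$ exists and is $O(C_0)$. It is continuous under pointwise convergence of such functions with fixed $C_0$.

For $\Im\lambda\ge0$ and $\pm\Im z>0$ we have $\|G_\pm\|\le|\Im z|^{-1}$. Hence the functions
\[
W_\pm(\lambda):=-(m-1)!\,\Re\int\Phi(e)\tr\bigl(\one_\pm G_\pm^m\bigr)(\lambda,e\pm i0)\,de
\]
are continuous in the closed upper half-plane and harmonic in $\dC_+$, so $\mathcal J(W_\pm)=0$. For real $\lambda$ the sign of $i0$ does not affect the real part.

Multiply \eqref{jensen} by $\phi(e)$ and integrate. Fubini's theorem applies, since the logarithm of the modulus of a nonzero real analytic function is locally integrable. Integrate by parts $m$ times in $e$, using \eqref{dz} and that $m$ is even; for real $\lambda$ do this at $e+i\delta$ and let $\delta\downarrow0$. After subtracting $\mathcal J(W_++W_-)=0$ we obtain
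\begin{equation}\label{exact}
2\pi\int\phi S_h\,de=\mathcal J(U_h),\qquad U_h(\lambda):=\Re\int\Phi(e)\Theta_h(\lambda,e)\,de .
\end{equation}
Here $e$ stands for $e+i0$ if $\lambda$ is real, and nonreal $\lambda$ occur only with $|\lambda|\ge\mu$.

\medskip\noindent
{\bf 3.} Now let $h\to0$. By Lemma~\ref{surf} and the fact quoted above, $h^{n-1}U_h$ converges boundedly on $\supp\zeta$, and $h^{n-1}U_h\Delta\chi$ converges boundedly on $\dC_+$. Undoing the integration by parts, we find the limits
\begin{align*}
U^0(s)&=\int\Bigl(\int\phi(e)\log|\mathfrak d(s,e+i0)|\,de\Bigr)d\omega',&&s\in\dR\setminus\{0\},\\
U(\lambda)&=\int\Bigl(\int\phi(e)\log|\mathfrak d(\lambda,e)|\,de\Bigr)d\omega',&&\lambda\in\dC_+ .
\end{align*}
Boundary values may be taken under these integrals. Indeed, for bounded $\lambda$ and large $\eta$ the inner integrals are $O(|\eta|^{-2m})$. For bounded $\lambda$, $z$, $\eta$ the identity $\kappa_-^2-\kappa_+^2=\lambda(r_+-r_-)$ gives $|\kappa_++\kappa_-|\ge c|\lambda|$, and hence
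\[
\bigl|\log|\mathfrak d|\bigr|\le C+\bigl|\log|\Re\lambda|\bigr|+\bigl|\log|\Re\kappa_+^2|\bigr|+\bigl|\log|\Re\kappa_-^2|\bigr| .
\]
This majorant is locally integrable and does not depend on $\Im\lambda$ and $\Im z$.

The function $U$ is harmonic in all of $\dC_+$, so $\int_{\dC_+}U\Delta\chi=-\int U(s+i0)\zeta(s)\,ds$. Thus \eqref{exact} yields
\begin{equation}\label{jump}
\lim_{h\to0}2\pi h^{n-1}\int\phi S_h\,de=\int\zeta(s)\bigl(U^0(s)-U(s+i0)\bigr)\,ds .
\end{equation}

\medskip\noindent
{\bf 4.} It remains to evaluate \eqref{jump}. Put $\eps:=e-|\eta|^2$. The two boundary values of $|\mathfrak d|$ agree unless both numbers $k_\pm^2:=\eps+sr_\pm$ are positive. This happens exactly when $\eps>0$ and $s$ lies in the interval $I:=(-\eps/r_+,\eps/|r_-|)$, which is contained in $[-\mu,\mu]$. Let $k_\pm>0$. At $(s,e+i0)$ we then have $\kappa_\pm=-ik_\pm$. At $(s+i0,e)$ we have $\kappa_\pm=\mp ik_\pm$, because $r_+$ and $r_-$ have opposite signs. So the difference of the two values of $\log|\mathfrak d|$ is
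\[
\beta(s):=\log\frac{k_++k_-}{|k_+-k_-|}.
\]
This function vanishes at the endpoints of $I$, has a logarithmic singularity at $0$, and satisfies $\beta'(s)=-\eps/(sk_+k_-)$. Therefore
\[
\int_I\beta\,ds=-\int_Is\beta'\,ds=\int_I\frac{\eps\,ds}{\sqrt{(\eps+sr_+)(\eps+sr_-)}}=\frac{\pi\eps}{\sqrt{|r_+r_-|}} .
\]
Since
\[
(2\pi)^{1-n}\int_{|\eta|^2<e}(e-|\eta|^2)\,d\eta=\frac{2c_{n-1}}{n+1}\,e^{\frac{n+1}2},\qquad e>0,
\]
\eqref{jump} becomes \eqref{weak}. As $S\ge0$, we may approximate the indicator function of $[0,1]$ from above and from below by smooth functions. This gives \eqref{area}.
\end{proof}

\begin{remark}
The function $\beta$ is minus the logarithm of the modulus of the reflection coefficient at a flat interface. The flat model itself has no nonreal spectrum: the proof of Lemma~\ref{surf} shows that the spectrum of $\sgn(x_n)(-\Delta-E)$ in $L^2(\dR^n)$ is real for all $E$. So the boundedness of $\Omega_+$ cannot be omitted in Theorems~\ref{mean} and~\ref{areathm}. We do not know whether the average over $E$ in these theorems can be removed.
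\end{remark}

\section{A Weyl law for the nonreal eigenvalues on $\dR^n$}\label{s5}

In this section we consider $\Omega=\dR^n$. The absence of embedded eigenvalues then allows us to count the nonreal eigenvalues for each large $E$. Condition (L) is not needed. We denote the symbol of $T_{h,1}$ by
\[
\tau(x,\xi):=\frac{p(x,\xi)-1}{r(x)} .
\]

\begin{theorem}\label{rn}
Let $\Omega=\dR^n$ and assume that $a_{jk}=\delta_{jk}$, $a=0$ and $r=-1$ outside a compact set. Then for every continuous function $f$ on $\dC$
\begin{equation}\label{dist}
\lim_{E\to\infty}E^{-n/2}\sum_{\Re\lambda_j(E)<E}f\bigl(\lambda_j(E)/E\bigr)=\int_{x\in\Omega_+,\ \tau<1}f(\tau)\,d\omega .
\end{equation}
In particular, the number of $\lambda_j(E)$ with $\Re\lambda_j(E)<E$ is asymptotic to the right side of \eqref{weyl}. If, in addition, $r\le-1$ on $\Omega_-$, then the number of the remaining $\lambda_j(E)$ is $o(E^{n/2})$, and \eqref{weyl} holds.
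\end{theorem}

The main step is the following lemma, which is valid on every domain. Schur's inequality enters in the same way as in the theory of asymptotically Hermitian matrices; cf. \cite{GS07}. Choose $s_h\in[\mu,2\mu]$ with $s_h\to\mu$ and $1\in\rho(H_h(s_h))$, and let $\cM$ and $X$ be as in Lemma~\ref{pont} for $e=1$ and $s=s_h$.

\begin{lemma}\label{measure}
Let $\nu_h$ be $h^n$ times the counting measure of the eigenvalues of $X$, with algebraic multiplicities. As $h\to0$, $\nu_h$ converges weakly to the image under $\tau$ of the restriction of $\omega$ to $\{x\in\Omega_+,\ \tau<\mu\}$.
\end{lemma}

\begin{proof}
{\bf 1.} By Lemma~\ref{pont}~(b),
\begin{equation}\label{onM}
\|u\|_{1,h}\le C\|u\|\quad\text{and}\quad\|u\|\le C\|\one_+u\|,\qquad u\in\cM .
\end{equation}
Lemma~\ref{apriori}~(i) with $w=Xu$ therefore gives $\|X\|\le C$. Let $P$ be the orthogonal projection onto $\one_+\cM$, and define $\Lambda:L^2(\Omega)\to\cM$ by $\one_+\Lambda=P$. By \eqref{onM} the operators $\Lambda$ and $Y:=\one_+X\Lambda$ are uniformly bounded. We have $Y=PYP$, and the restriction of $Y$ to $\ran P$ is similar to $X$.

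Let $x\in\Omega_+$ be a Lebesgue point of $r$. For small $h$ the state $g=g_{x,\xi}$ is supported in $\Omega_+$. For $u\in\cM$ we have $(Xu,Rg)=(u,(h^2A-1)g)$, so \eqref{qm} and $\|X\|\le C$ imply $|(Xu,g)-\tau(x,\xi)(u,g)|\le o(1)\|u\|$. With $u=\Lambda v$, $v\in L^2(\Omega)$, this reads
\begin{equation}\label{adj}
\|Y^*g-\tau(x,\xi)Pg\|\to0 .
\end{equation}
Fix $C_1>\max\{\mu,\sup_h\|Y\|\}$. Since $Y^*=Y^*P$, \eqref{adj} shows that $Y^{*k}g=\tau^kPg+o(1)$ for $k\ge1$, and that $Pg\to0$ if $|\tau|>C_1$.

\medskip\noindent
{\bf 2.} Let $W$ be one of the operators $Y^k$, $k\ge0$, or $YY^*$, where $Y^0:=P$. By \eqref{onM} and $\dim\cM\le Ch^{-n}$, Lemma~\ref{trace}~(i) applies with $Z'=\Lambda$, $Z''=W$ and $F=\overline{\Omega_+}$. Here $\tr\Lambda W=\tr W$, and $(\Lambda Wg,g)=(Wg,g)$ if $g$ is supported in $\Omega_+$. Put $w_h(x,\xi):=\|Pg\|^2\in[0,1]$, and let $\mathcal O$ be the bounded set $\{x\in\Omega_+,\ |\tau|\le C_1\}$. Step~1 and dominated convergence give
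\[
h^n\tr Y^k=\int_{\mathcal O}\tau^kw_h\,d\omega+o(1),\qquad h^n\tr YY^*=\int_{\mathcal O}\tau^2w_h\,d\omega+o(1).
\]
We have $\int\lambda^kd\nu_h=h^n\tr Y^k$, and $\int|\lambda|^2d\nu_h\le h^n\tr YY^*$ by Schur's inequality. Hence
\[
2\int(\Im\lambda)^2d\nu_h=\int\bigl(|\lambda|^2-\Re\lambda^2\bigr)d\nu_h\to0 .
\]

Every sequence $h\to0$ has a subsequence along which $\nu_h\to\nu$ weakly and $w_h\to w$ in the weak-$*$ topology of $L^\infty(\mathcal O)$. By the last formula and Lemma~\ref{pont}~(c), $\nu$ is supported in $[-\mu,\mu]$. It has the same moments as the image of $w\,d\omega$ under $\tau$, so the two measures coincide. In particular, $w=0$ almost everywhere on $\{\tau>\mu\}$.

On the other hand, for each $\delta>0$ and small $h$ we have
\[
\dim\cM\ge\rank\one_{(-\infty,1-\delta)}(H_h(\mu)).
\]
By \eqref{lw} with $b=\one_+$, the total mass of $\nu$ is thus at least $\omega(\{x\in\Omega_+,\ \tau<\mu\})$. Since $w\le1$ and the level sets of $\tau$ are null sets, $w$ is the indicator function of this set. The limit does not depend on the subsequence, and the lemma follows.
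\end{proof}

\begin{proof}[Proof of Theorem~\ref{rn}]
Let $E=h^{-2}$. Suppose that $T_{h,1}u=\lambda u$ with real $\lambda<1$. Then $u$ is a square integrable solution of $-h^2\Delta u=(1-\lambda)u$ outside a ball, and so it vanishes there by Rellich's theorem \cite{R43}. Solutions of second order elliptic equations with smooth real principal coefficients and bounded potential have the unique continuation property \cite{A57}. Hence $u=0$.

By Lemma~\ref{pont}~(c) and (d), the eigenvalues of $X$ with real part less than $1$ are therefore exactly the numbers $\lambda_j(E)/E$ in \eqref{dist}, with the same multiplicities. The limit measure in Lemma~\ref{measure} has no mass on the line $\Re\lambda=1$, and \eqref{dist} follows. For $f=1$ its right side equals
\[
\omega(\{x\in\Omega_+,\ p<1+r\})=c_n\int_{\Omega_+}(1+r)^{n/2}dv .
\]

It remains to bound $N(E)$ from above. Fix $s>1$. The form $((H_h(s)-1)u,u)=[(T_{h,1}-s)u,u]$ vanishes on the span of the root vectors for eigenvalues in $\dC_+$. Hence $N(E)$ is at most the number of eigenvalues of $H_h(s)$ in $(-\infty,1]$; note that the essential spectrum of $H_h(s)$ is $[s,\infty)$. Let $\chi\in C_0^\infty(\dR^n)$ be real and equal to $1$ near the compact set in the theorem. If $u$ is a normalized eigenfunction for such an eigenvalue, then testing the equation with $(1-\chi)^2u$ gives
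\[
(s-1)\|(1-\chi)u\|^2\le h^2\|u\nabla\chi\|^2\le Ch^2 .
\]
Thus $N(E)\le(1+o(1))\tr(\one_{\supp\chi}\phi(H_h(s)))$ for every continuous $\phi\ge\one_{(-\infty,1]}$ which vanishes on $[3,\infty)$. Apply \eqref{lw}, let $\phi$ decrease to $\one_{(-\infty,1]}$, and then let $s\downarrow1$. This yields
\[
\limsup_{E\to\infty}E^{-n/2}N(E)\le c_n\int_{\dR^n}\max\{1+r,0\}^{n/2}\,dv .
\]
If $r\le-1$ on $\Omega_-$, the right side equals $c_n\int_{\Omega_+}(1+r)^{n/2}dv$, and the remaining assertions follow.
\end{proof}

For the simplest weight, \eqref{area}, \eqref{weyl} and the case of equality in the isoperimetric inequality have the following consequence.

\begin{corollary}
Let $A=-\Delta$ in $L^2(\dR^n)$ and $r=\pm1$ on $\Omega_\pm$. Then
\[
N(E)\sim c_n|\Omega_+|\,(2E)^{\frac n2}\quad\text{and}\quad\int_0^LS(E)\,dE\sim\frac{2c_{n-1}\,|\partial\Omega_+|}{(n+1)(n+3)}\,L^{\frac{n+3}2}
\]
as $E,L\to\infty$. In particular, the nonreal spectra of the operators $T_E$ determine the volume and the surface area of $\Omega_+$, and they determine whether $\Omega_+$ is a ball.
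\end{corollary}

\end{document}
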